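\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\num}{{\operatorname{num}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\inj}{\hookrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rques}[thm]{Remarks}

\numberwithin{equation}{section}
\begin{document}

\title[The kernel of the cycle class map]{On the kernel of the $l$-adic cycle class map in positive characteristic}
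\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of Kahn: under the Tate and Beilinson conjectures, the tame $l$-adic cycle class map of a smooth variety over a finitely generated field of positive characteristic has a kernel of finite exponent. Triangulated motives and Weil-\'etale cohomology are replaced by two computations with intersection numbers. The proof also shows that Beilinson's conjecture alone makes the kernel torsion.
\end{abstract}
\subjclass[2020]{14C25, 14F20}
\keywords{Chow groups, cycle class map, finite fields}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The cycle class map} Let $V$ be a smooth variety over a finitely generated field $K$, and let $l$ be a prime invertible in $K$. Jannsen \cite{jann} attached to every cycle on $V$ a class in continuous \'etale cohomology, and asked how much of the Chow group these classes detect. They can miss torsion elements \cite{sc-suz}. Kahn \cite{kahn} approaches the question through the factorisation
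\begin{multline}\label{fact}
CH^n(V)\otimes \Z_l\by{\alpha^n_V} CH^n_\et(V)\otimes \Z_l\\
\by{\beta^n_V} \tilde H^{2n}_\cont(V,\Z_l(n))\to H^{2n}_\cont(V,\Z_l(n)),
\end{multline}
which is recalled in Section \ref{s3}. Put $\tilde\cl^n_V=\beta^n_V\alpha^n_V$.

His main result \cite[Th. 5.1]{kahn} draws three conclusions from the Tate and Beilinson conjectures over $\F_p$, when $K$ has characteristic $p$. The group $CH^n(V)$ is the direct sum of a free finitely generated group and a group of finite exponent; $\Ker\beta^n_V$ is torsion and divisible; and $\Ker\tilde\cl^n_V$ has finite exponent. We give a simpler proof of all three, in which the second needs only Beilinson's conjecture (Theorem \ref{main}).

\subsection{Staying within Chow groups} Spreading out $V$ leads to open varieties over $\F_p$. The proof in \cite{kahn} reaches them by d\'evissage from the projective case, so it has to control motivic cohomology in every degree. For the first conclusion it uses Voevodsky's triangulated motives, Jannsen's semi-simplicity theorem and Milne's description of motives over finite fields. For the second it uses Weil-\'etale motivic cohomology, the results of \cite{cell} on varieties of abelian type, and the fact that the conjectures put every smooth projective variety in this class. That route also gives information on the other motivic cohomology groups, about which we prove nothing.

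None of these tools is used here. A single alteration reduces us to the complement $U$ of a normal crossing divisor $D$ in a smooth projective variety $X$, and two independent computations remain.

1) If the cohomology class of a cycle on $X$ vanishes on $U$, the cycle lies in the double orthogonal of the cycles supported on $D$. Under Beilinson's conjecture the intersection pairing is perfect, so this double orthogonal is the subspace itself (Proposition \ref{inj}).

2) Under Tate's conjecture, an explicit correspondence built from Frobenius is zero in cohomology. Under Beilinson's conjecture it is then torsion, and applying it to $CH^n(X)$ bounds the rank and the torsion at the same time (Proposition \ref{frob}).

The deep inputs are the Weil conjectures and de Jong's theorem, both also used in \cite{kahn}, together with the facts needed to define \eqref{fact}.

\subsection{Earlier work} The use of weights to pass from projective to open varieties over a finite field is due to Jannsen \cite[\S\S 7 and 12]{jann2}, and was combined with alterations in \cite{glr}. For recent work in this direction, see \cite{bal-sch} and \cite[\S 3]{broe}. Lemma \ref{gysin} is a known $l$-adic form of a result of Deligne \cite[Cor. 8.2.8]{hodge3}; we include its proof.

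The closest precedent for 1) is due to Voisin \cite[Prop. 1.6, Lemmas 2.1 and 2.4]{voisin}. Over the complex numbers, she deduces from the Lefschetz standard conjecture that injectivity of the cycle class map passes to open subsets, and she descends it along projective surjections. Her argument rests on the Hodge--Riemann relations, which are replaced here by duality. We have not found Theorem \ref{main} b) without Tate's conjecture in the literature.

Computation 2) is a version without motives of the Frobenius argument of Soul\'e \cite{soule}, Geisser \cite{geisser} and Kahn \cite{cell,kahn}. Its dimension count comes from \cite[Th. 2.9]{tate}, and its last step is in the style of Bloch and Srinivas \cite{BS}.

\subsection{Contents} Section \ref{s2} collects unconditional lemmas, and Section \ref{s3} defines the maps in \eqref{fact}. The theorem is stated and proved in Section \ref{s4}.

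\subsection{Notation} From now on $k=\F_p$ and $l\ne p$. A variety is a separated scheme of finite type over a field, not necessarily connected. For a smooth $k$-variety $Y$ we put $\bar Y=Y\otimes_k\bar k$ and
\[C^n(Y)=CH^n(Y)\otimes\Q_l,\qquad H^i(Y,n)=H^i(\bar Y,\Q_l(n)).\]
The class of $z\in C^n(Y)$ in $H^{2n}(Y,n)$ is written $[z]$; it is Galois invariant. We use freely the compatibility of cycle classes with pull-backs, proper push-forwards and products, as well as Gysin sequences, Poincar\'e duality and the K\"unneth formula \cite{sga,jann}.

If $Y$ is projective, a dot denotes the intersection number of two cycles, or the Poincar\'e pairing of two cohomology classes; thus $z\cdot b=[z]\cdot[b]$. The group $A^n_\num(Y)$ of cycles modulo numerical equivalence is free of finite rank \cite[Th. 3.5]{kleiman}.

\section{Preliminary facts}\label{s2}

\subsection{Abelian groups}

\begin{lemma}\label{alg} Let $A$ be an abelian group.\\
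a) If $NA$ is finitely generated for some $N>0$, then $A$ is the direct sum of a free finitely generated group and a group of finite exponent.\\
b) If the $l$-torsion subgroup ${}_lA$ is finite, then $\bigcap_\nu l^\nu A$ is $l$-divisible.
\end{lemma}

\begin{proof} a) The group $NA_\tors$ is finite, so $A_\tors$ has finite exponent. The torsion-free group $A/A_\tors$ is isomorphic to $N(A/A_\tors)$, hence is free and finitely generated, and it splits off.

b) For $x\in\bigcap_\nu l^\nu A$, the sets $\{y\in l^\nu A\mid ly=x\}$ are finite, nonempty and decreasing. They therefore have a common element.
\end{proof}

\subsection{Normal crossings} By a \emph{normal crossing pair} we mean a smooth projective $k$-variety $X$ of pure dimension, with closed subschemes $\iota_j:D_j\inj X$ $(1\le j\le s)$ such that the intersection of any $c$ of them is empty or smooth of pure codimension $c$. We allow $s=0$, and write $D=\bigcup_j D_j$. We shall need two published theorems.

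\begin{thm}[de Jong {\cite[Th. 4.1]{dJ}}]\label{dj} For every integral $k$-variety $U$ there are a normal crossing pair $(X,D)$, with $X$ connected, and a proper, surjective, generically finite morphism $X-D\to U$.\qed
\end{thm}

\begin{thm}[Deligne {\cite[Th. 1.6]{weil1}}]\label{weil} Let $X$ be a smooth projective $k$-variety. The characteristic polynomial of the geometric Frobenius on $H^i(\bar X,\Q_l)$ has integer coefficients, and its complex roots have absolute value $p^{i/2}$.\qed
\end{thm}

\begin{lemma}\label{gysin} Let $(X,D)$ be a normal crossing pair, and let $x\in H^{2n}(X,n)$ be a Galois invariant class which vanishes on $U=X-D$. Then $x=\sum_j\iota_{j*}y_j$ for some $y_j\in H^{2n-2}(D_j,n-1)$.
\end{lemma}

\begin{proof} Let $E^i(Y,n)\subseteq H^i(Y,n)$ be the generalised eigenspace of Frobenius for the eigenvalue $1$. Passing to these subspaces preserves equivariant exact sequences. We prove by induction on $s$, for all pairs and all $n\in\Z$, that $E^i(U,n)=0$ for $i>2n$ and that the complex
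\[\bigoplus\nolimits_j E^{2n-2}(D_j,n-1)\to E^{2n}(X,n)\to E^{2n}(U,n)\to 0\]
is exact. For $s=0$ this follows from Theorem \ref{weil}.

For $s>0$, put $U_1=X-\bigcup_{j<s}D_j$ and $Z=D_s\cap U_1$, so that $U=U_1-Z$. The induction hypothesis applies to $U_1\subseteq X$ and to $Z\subseteq D_s$. In the Gysin sequence
\[E^{i-2}(Z,n-1)\to E^i(U_1,n)\to E^i(U,n)\to E^{i-1}(Z,n-1),\]
the last term is therefore $0$ for $i\ge 2n$, and the second is $0$ for $i>2n$. This gives the vanishing and the surjectivity.

If $x\in E^{2n}(X,n)$ vanishes on $U$, its restriction to $U_1$ comes from a class in $E^{2n-2}(Z,n-1)$. By induction, that class lifts to some $y_s\in E^{2n-2}(D_s,n-1)$. Then $x-\iota_{s*}y_s$ vanishes on $U_1$, so by induction again it is of the form $\sum_{j<s}\iota_{j*}y_j$.
\end{proof}

\section{The refined cycle class maps}\label{s3}

This section only recalls definitions; see \cite[\S\S 2 and 3A]{cycletale} and \cite[11.6, 11.7]{jann2}.

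\subsection{Over the prime field} Let $U$ be a smooth $k$-variety, and let $\Z(n)$ be Bloch's cycle complex. One sets $CH^n_\et(U)=H^{2n}_\et(U,\Z(n))$. Change of topology gives a map $CH^n(U)\to CH^n_\et(U)$ with torsion kernel and cokernel \cite[Th. 2.6 c)]{cycletale}, and $\alpha^n_U$ is its tensor product with $\Z_l$.

On the \'etale site one has $\Z(n)\otimes\Z/l^\nu\simeq\mu_{l^\nu}^{\otimes n}$ \cite[Th. 1.5]{GL}, whence exact sequences
\begin{equation}\label{kummer}
0\to H^i_\et(U,\Z(n))/l^\nu\to H^i_\et(U,\mu_{l^\nu}^{\otimes n})\to{}_{l^\nu}H^{i+1}_\et(U,\Z(n))\to 0.
\end{equation}
The middle groups are finite because $k$ is finite, so their inverse limit is $H^i_\cont(U,\Z_l(n))$. The left maps for $i=2n$ define
\[\beta^n_U:CH^n_\et(U)\otimes\Z_l\to H^{2n}_\cont(U,\Z_l(n)).\]
The composition $\cl^n_U=\beta^n_U\alpha^n_U$ is the usual cycle class map. In particular, the image of $\cl^n_U(z)$ in $H^{2n}(U,n)$ is $[z]$.

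\subsection{Over a function field}\label{models} Let $V$ be a smooth variety over a finitely generated field $K\supseteq k$. Choose a smooth connected affine $k$-variety $S$ with function field $K$, and a smooth morphism of $k$-varieties $U\to S$ with generic fibre $V$. The preimages $U_T$ of the nonempty affine open subsets $T\subseteq S$ form a cofinal system of models of $V$. The tame cohomology of $V$ is
\[\tilde H^i_\cont(V,\Z_l(n))=\varinjlim\nolimits_T H^i_\cont(U_T,\Z_l(n)).\]
The groups $CH^n(V)$ and $CH^n_\et(V)$ are likewise the direct limits of those of the $U_T$. The maps $\alpha^n_V$, $\beta^n_V$ and $\tilde\cl^n_V$ are the direct limits of $\alpha^n_{U_T}$, $\beta^n_{U_T}$ and $\cl^n_{U_T}$.

\section{The kernel in positive characteristic}\label{s4}

\subsection{The conjectures and the theorem} Each of the following statements is understood for all smooth projective $k$-varieties $X$ and all $n\ge 0$.
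\begin{description}
\item[(T) Tate's conjecture] $\zeta(X,s)$ has at $s=n$ a pole whose order is the rank of $A^n_\num(X)$.
\item[(B) Beilinson's conjecture] every numerically trivial element of $CH^n(X)$ is torsion.
\end{description}

\begin{thm}\label{main} Let $V$ be a smooth variety over a finitely generated field of characteristic $p$, and let $n\ge0$.\\
a) Under {\rm (T)} and {\rm (B)}, $CH^n(V)$ is the direct sum of a free finitely generated group and a group of finite exponent.\\
b) Under {\rm (B)} alone, $\Ker\beta^n_V$ is torsion and divisible, and $\Ker\tilde\cl^n_V$ is torsion.\\
c) Under {\rm (T)} and {\rm (B)}, $\Ker\tilde\cl^n_V$ has finite exponent.
\end{thm}

We first work over $k$, and return to $V$ in \S\ref{end}.

\subsection{Orthogonality}

\begin{prop}\label{inj} Assume {\rm (B)}. If $(X,D)$ is a normal crossing pair and $U=X-D$, then $C^n(U)\to H^{2n}(U,n)$ is injective.
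\end{prop}

\begin{proof} Let $m=\dim X$. By (B), the intersection pairings
\[C^n(X)\times C^{m-n}(X)\to\Q_l,\qquad C^{n-1}(D_j)\times C^{m-n}(D_j)\to\Q_l\]
are perfect pairings of finite-dimensional spaces. By localisation \cite[Prop. 1.8]{fulton}, we have
\[C^n(U)=C^n(X)/I,\qquad I=\sum\nolimits_j\iota_{j*}C^{n-1}(D_j).\]
Let $z\in C^n(X)$ be such that $[z]$ vanishes on $U$. Since $I=I^{\perp\perp}$, it suffices to show that $z\cdot b=0$ for every $b\in I^\perp$.

For $w\in C^{n-1}(D_j)$, the projection formula gives $w\cdot\iota_j^*b=\iota_{j*}w\cdot b=0$. Hence $\iota_j^*b=0$ for all $j$. Writing $[z]=\sum_j\iota_{j*}y_j$ by Lemma \ref{gysin}, we find
\[z\cdot b=\sum\nolimits_j\iota_{j*}y_j\cdot[b]=\sum\nolimits_j y_j\cdot[\iota_j^*b]=0.\qedhere\]
\end{proof}

\subsection{Frobenius}

\begin{prop}\label{frob} Assume {\rm (T)} and {\rm (B)}. If $X$ is a connected smooth projective $k$-variety, then $N\,CH^n(X)$ is finitely generated for some $N>0$.
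\end{prop}

\begin{proof} Let $m=\dim X$, and let $F:X\to X$ be the absolute Frobenius. It is a flat $k$-morphism, and $F^*$ is multiplication by $p^n$ on $CH^n(X)$. Indeed, if $t_1,\dots,t_n$ are regular parameters at a point $x$ of codimension $n$, then $\mathcal{O}_{X,x}/(t_1^p,\dots,t_n^p)$ has length $p^n$.

On $H=\bigoplus_iH^i(\bar X,\Q_l)$, the map $F^*$ is the geometric Frobenius. We fix a basis of $\Q_l(1)$, so that cycle classes lie in $H$. By Theorem \ref{weil} we may write
\[\det(t-F^*\mid H)=(t-p^n)^rQ(t),\qquad Q\in\Z[t],\quad Q(p^n)\ne0,\]
and the generalised eigenspace $E\subseteq H$ of $p^n$, which has dimension $r$, lies in degree $2n$. By Grothendieck's cohomological formula for $\zeta(X,s)$, the order of the pole at $s=n$ is thus $r$.

By (T), there are $a_1,\dots,a_r\in CH^n(X)$, $b_1,\dots,b_r\in CH^{m-n}(X)$ and an integer $e>0$ such that $a_i\cdot b_j=e\delta_{ij}$. The classes $[a_i]$ lie in $E$ and are linearly independent, so they form a basis of $E$. The correspondence $\pi=\sum_i b_i\times a_i$ sends $x\in E$ to $\sum_i(x\cdot[b_i])[a_i]$, so it acts on $E$ as multiplication by $e$.

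Let $\Phi$ be the transposed graph of $F$, which acts as $F^*$, and put
\[\Gamma=(e\Delta_X-\pi)\circ Q(\Phi)\in CH^m(X\times X).\]
By Cayley--Hamilton, $Q(F^*)$ maps $H$ into $E$, so $\Gamma$ acts as $0$ on $H$. Then $[\Gamma]=0$ by the K\"unneth formula and Poincar\'e duality. In particular $\Gamma$ is numerically trivial, and (B) gives $M\Gamma=0$ for some integer $M>0$. Applying this to $z\in CH^n(X)$, we get
\[M\,Q(p^n)\Bigl(ez-\sum\nolimits_i(z\cdot b_i)\,a_i\Bigr)=0.\]
So $N\,CH^n(X)\subseteq\sum_i\Z a_i$ for $N=Me\,|Q(p^n)|$.
\end{proof}

\subsection{Smooth varieties}

\begin{cor}\label{smooth} Let $U$ be any smooth $k$-variety.\\
a) Under {\rm (T)} and {\rm (B)}, $N\,CH^n(U)$ is finitely generated for some $N>0$.\\
b) Under {\rm (B)}, the map $C^n(U)\to H^{2n}(U,n)$ is injective.
\end{cor}

\begin{proof} We may assume $U$ connected. Take $f:U'=X-D\to U$ as in Theorem \ref{dj}, and let $d$ be its degree. As $U$ and $U'$ are smooth, $f^*$ is defined on Chow groups, and $f_*f^*=d$ by the projection formula \cite[Ch. 8]{fulton}.

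a) Take $N$ as in Proposition \ref{frob}. Since $CH^n(U')$ is a quotient of $CH^n(X)$, the group $N\,CH^n(U')$ is finitely generated. Its image under $f_*$ contains $dN\,CH^n(U)$.

b) If $[z]=0$, then $[f^*z]=f^*[z]=0$. So $f^*z=0$ by Proposition \ref{inj}, and $dz=f_*f^*z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end} Choose a model $U$ of $V$ as in \S\ref{models}.

a) The group $CH^n(V)$ is a quotient of $CH^n(U)$, so Corollary \ref{smooth} a) and Lemma \ref{alg} a) apply.

b) Filtered direct limits are exact, and they preserve torsion groups and divisible groups. It is therefore enough to treat $\cl^n_U$ and $\beta^n_U$ for an arbitrary smooth $k$-variety $U$. By Corollary \ref{smooth} b), $\Ker\cl^n_U$ is torsion. Every element of $\Ker\beta^n_U$ has a positive multiple of the form $\alpha^n_U(z)$, and then $z\in\Ker\cl^n_U$. So $\Ker\beta^n_U$ is torsion too.

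Let $A=CH^n_\et(U)\otimes\Z_l$. The sequences \eqref{kummer} for $i=2n$ show that $\Ker\beta^n_U=\bigcap_\nu l^\nu A$, and the one for $i=2n-1$, $\nu=1$ shows that ${}_lA$ is finite. By Lemma \ref{alg} b), the $\Z_l$-module $\Ker\beta^n_U$ is $l$-divisible, hence divisible.

c) By b), $\Ker\tilde\cl^n_V$ lies in the torsion subgroup of $CH^n(V)\otimes\Z_l$, which has finite exponent by a).\qed

\begin{rques} a) The proof of Proposition \ref{inj} uses (B) only for $X$, in codimension $n$. On the $D_j$ it suffices that numerically trivial cycles of codimension $m-n$ be homologically trivial. For one-cycles on $X$, that is for $n=m-1$, this last condition concerns divisors and is known \cite{matsusaka}.\\
b) As in \cite[Th. 5.1]{kahn}, the target in Theorem \ref{main} is the tame group $\tilde H^{2n}_\cont$. We make no claim about the last arrow of \eqref{fact}.
\end{rques}

\end{document}
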